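\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A quantum entity in an unknown state can be optimally separated from its wave and particle attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum Cheshire cat has been used to place the wave and particle attributes of a photon in two arms of an interferometer. In those schemes the attributes are two chosen states whose weak values add up to one, and a Cheshire ``supercat'', with the photon itself in a third arm, was left as an open problem. We construct a supercat for an arbitrary unknown state of $d$ slits. Weak measurements find the photon in one arm, all of its which-slit bias in a second, and all of its interference fringes in a third. The post-selection succeeds with probability $(5-4/d)^{-2}$, and we prove that no scheme does better. A second optimal interferometer separates the two attributes under projective measurements, without any appeal to weak values. For $n$ photons we determine the optimal probability of separating the attributes together with all correlations among up to $k$ photons. It does not decay to zero with $n$, but tends to the inverse square of a Chebyshev polynomial. Finally, we derive a tight complementarity relation between the separated attributes and the post-selection probability.
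\end{abstract}

\maketitle

\section{Introduction}

A photon that crosses an array of slits can reveal which slit it used, or it can contribute to an interference pattern. Bohr regarded these two behaviors as complementary~\cite{Bohr}, and later work made the trade-off quantitative~\cite{GY,Englert,Durr}. In the quantitative description the particle attribute is carried by the populations of the slits, and the wave attribute by the coherences between them. Both belong to one density matrix, so one expects to find them wherever the photon is.

Pre- and post-selection~\cite{AAV} challenge this expectation. In the quantum Cheshire cat~\cite{APRS}, weak measurements locate a particle in one arm and a component of its spin in another. The effect has been observed~\cite{Denkmayr} and extended to all polarization components~\cite{GBP}, to several properties in several arms~\cite{Pan,Danner}, and to entangled cats~\cite{ZKC}. It is related to contextuality~\cite{HJH} and to the three-box paradox~\cite{AV,Waegell}, for which coherence has recently been identified as a resource~\cite{KWG}. Its interpretation remains disputed, in large part because it rests on weak values~\cite{Correa,Barandes}.

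Chowdhury, Pati and Chen~\cite{CPC} applied the idea to wave-particle duality. They took a wave state $|W\rangle$ and a particle state $|P\rangle$ from the toolbox of Ref.~\cite{Rab}, and arranged for the two projectors to have nonzero weak values in different arms, $L$ and $R$, with
\begin{equation}\label{old}
\langle\Pi^L_W\rangle_w+\langle\Pi^R_P\rangle_w=1 .
\end{equation}
Li \emph{et al.} carried out the experiment~\cite{Li}. Turek and Ren extended the scheme to two entangled photons, each of which again obeys Eq.~(\ref{old})~\cite{TR}.

These schemes leave several questions. The symmetric setting gives only half of each attribute, the photon is present in both arms, and the input is specially prepared. Can both attributes of an unknown state be removed in full, with the photon in a third place? Such a tripartite separation was named a supercat and posed as a problem in Ref.~\cite{CPC}. That paper also asks whether light with only the particle attribute would lose its fringes. Can this be seen with ordinary projective measurements? And how often can the post-selection succeed, especially for many photons?

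In this work we answer these questions with explicit constructions and matching upper bounds. Theorem~\ref{t1} gives the optimal supercat for unknown states, and Theorem~\ref{t2} the optimal projective separation. Theorem~\ref{t3} gives the optimal probability for any number of photons and any linear assignment of attributes to arms. Theorem~\ref{t4} replaces Eq.~(\ref{old}) by a tight complementarity relation.

Several tools are borrowed. An ancilla that entangles the pre- and post-selections was used for Cheshire cats in Ref.~\cite{GBP}. Our interferometers are superpositions of evolutions~\cite{AAPV,CW}, with weights taken from quasiprobability decompositions of the kind used to simulate unphysical maps~\cite{TBG,JWW,RTG}. The best post-selection probability for one prescribed weak value was studied in Ref.~\cite{PB}. The many-photon argument adapts ideas from extrapolation in error mitigation~\cite{TBG} and from the polynomial method~\cite{NS}.

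\section{Theoretical Framework}

Let $|m\rangle$, $m=0,\dots,d-1$, label $d\ge2$ slits, and let $\Delta$ erase the off-diagonal entries of a matrix. Every state splits as $\rho=\cO(\rho)+\cP(\rho)+\cW(\rho)$, where
\begin{equation}
\cO(\rho)=\frac{\Tr\rho}{d}\openone,\quad \cP=\Delta-\cO,\quad \cW=\id-\Delta .
\end{equation}
These three maps are mutually orthogonal projections for the Hilbert-Schmidt product. The part $\cO(\rho)$ records only that the object exists. We call $\cP(\rho)$ the particle attribute and $\cW(\rho)$ the wave attribute. Their Hilbert-Schmidt norms, multiplied by $\sqrt{d/(d-1)}$, are D\"urr's predictability and visibility~\cite{Durr}. For two slits these are the usual $|\rho_{00}-\rho_{11}|$ and $2|\rho_{01}|$.

A \emph{which-slit measurement} uses the basis $\{|m\rangle\}$. A \emph{fringe measurement} uses a basis
\begin{equation}
|f_x\rangle=\frac1{\sqrt d}\sum_m e^{i\theta_m}\omega^{mx}|m\rangle,\qquad \omega=e^{2\pi i/d},
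\end{equation}
with $x=0,\dots,d-1$ and arbitrary phases $\theta_m$. Fourier analysis in the phases shows that the projectors $|f_x\rangle\langle f_x|$ span the range of $\cO+\cW$.

The photon is sent into an interferometer whose arms $j$ include $O$, $P$ and $W$. A slit operator $A$ in arm $j$ is written $A^j=|j\rangle\langle j|\otimes A$, and $\Pi^j=\openone^j$ tests for the presence of the photon. Linear combinations of the $A^j$ are called \emph{arm-local}.

A \emph{device} consists of two operators that do not depend on the input. The pre-selection is an isometry $V$ from the input to the arms, the slits and an ancilla on which the probes do not act. The post-selection is a contraction $F$ from that space to the output slits and a discarded system. By purification, this covers noisy and lossy preparations and arbitrary final measurements. Put $E=F^\dagger F$. The \emph{acceptance probability} $\Tr(V^\dagger EV\rho)$ is required to be nonzero for every input, and the weak value is~\cite{AAV,Wiseman}
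\begin{equation}\label{wv}
\langle X\rangle_w=\frac{\Tr(V^\dagger EXV\rho)}{\Tr(V^\dagger EV\rho)} .
\end{equation}

\begin{lemma}\label{l1}
(a) Suppose that some $X$ has $\langle X\rangle_w=\Tr(B\rho)$ for all $\rho$, where $B$ is Hermitian and not a multiple of $\openone$. Then $V^\dagger EV=p\openone$ for some $p>0$.

(b) If $V^\dagger EV=p\openone$, then $|\langle S\rangle_w|\le\|S\|/\sqrt p$ for every pure input and every operator $S$. The input may be entangled with a reference system on which $S$ also acts.
\end{lemma}

\begin{proof}
(a) Put $G=V^\dagger EV$. By Eq.~(\ref{wv}), $\Tr(G\rho)\Tr(B\rho)$ is affine in $\rho$. Expanding around the maximally mixed state gives $\Tr(G\delta)\Tr(B\delta)=0$ for all traceless Hermitian $\delta$. A product of two real linear forms vanishes identically only if one of them does. Hence $G\propto\openone$.

(b) Since $E^2\le E$, we have $\|EV\psi\|\le\sqrt p$. Therefore $p|\langle S\rangle_w|=|\langle EV\psi|SV\psi\rangle|\le\sqrt p\,\|S\|$.
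\end{proof}

\emph{Pre- and post-selections.}---We assign the attributes to the arms by the maps
\begin{equation}\label{family}
\Phi_O=\nu_O\cO,\;\; \Phi_P=a\cP+\nu_P\cO,\;\; \Phi_W=b\cW+\nu_W\cO,
\end{equation}
with real parameters and $\nu_O+\nu_P+\nu_W=1$. Here $a$ and $b$ are the fractions of the two attributes, and $\nu_j$ will be the weak value of $\Pi^j$.

For $g=(u,v)\in\mathbb Z_d^2$, define the Weyl unitary by $U_g|m\rangle=\omega^{vm}|m+u\rangle$. Averaging $U_g^\dagger AU_g$ over all $g$ gives $\cO(A)$, and averaging over those with $u=0$ gives $\Delta(A)$. Thus
\begin{equation}\label{qdef}
\Phi_j(A)=\sum_g q_{j,g}\,U_g^\dagger AU_g ,
\end{equation}
where the numbers $d^2q_{j,g}$ are
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & g=0 & u=0\ne v & u\ne0\\ \hline
O & \nu_O & \nu_O & \nu_O\\
P & \nu_P+(d-1)a & \nu_P+(d-1)a & \nu_P-a\\
W & \nu_W+d(d-1)b & \nu_W-db & \nu_W
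\end{array}
\end{equation}
The columns occur $1$, $d-1$ and $d^2-d$ times, respectively, and $\sum_gq_{j,g}=\nu_j$. Put
\begin{equation}\label{Ndef}
N=\sum_{j,g}|q_{j,g}| .
\end{equation}

With $|g\rangle$ an orthonormal basis of the ancilla, choose the isometries
\begin{align}
V&=\sum_{j,g}\sqrt{\frac{|q_{j,g}|}{N}}\;|j\rangle\otimes U_g\otimes|g\rangle,\nonumber\\
V'&=\sum_{j,g}\sgn(q_{j,g})\sqrt{\frac{|q_{j,g}|}{N}}\;|j\rangle\otimes U_g\otimes|g\rangle,\label{device}
\end{align}
and take $F=V'^\dagger$. Equation~(\ref{qdef}) gives the exact identities
\begin{equation}\label{exact}
FA^jV=\frac{\Phi_j(A)}{N},\qquad FV=\frac{\openone}{N}.
\end{equation}
So an unprobed photon is accepted with probability $N^{-2}$ and leaves in its input state. Since each $\Phi_j$ is self-adjoint, the weak values are $\langle A^j\rangle_w=\Tr[A\Phi_j(\rho)]$.

The next lemma shows that this device cannot be improved. For any device with $V^\dagger EV=p\openone$, define
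\begin{equation}
\Psi_j(A)=\frac{V^\dagger EA^jV}{p},\qquad
\lambda_{j,h}=\frac{\Tr[U_h^\dagger\Psi_j(U_h)]}{d}.
\end{equation}

\begin{lemma}\label{l2}
Suppose that $(\lambda_{P,h},\lambda_{W,h})$ equals $(a,0)$ for every diagonal $U_h\neq\openone$, and $(0,b)$ for every off-diagonal $U_h$. Set $\nu_j=\operatorname{Re}\lambda_{j,0}$ for $j=P,W$, and $\nu_O=1-\nu_P-\nu_W$. Then $p\le N^{-2}$, with $N$ given by Eqs.~(\ref{table}) and (\ref{Ndef}).
\end{lemma}

\begin{proof}
Feed in one half of $|\Omega\rangle=d^{-1/2}\sum_m|mm\rangle$. Let $B_g$ project onto $(U_g\otimes\openone)|\Omega\rangle$. These projectors are orthogonal and complete, and
\begin{equation}
B_g=d^{-2}\sum_h\chi_g(h)\,U_h\otimes\overline{U_h},
\end{equation}
where $U_gU_hU_g^\dagger=\chi_g(h)U_h$. Using $\langle\Omega|A\otimes\overline{U_h}|\Omega\rangle=\Tr(U_h^\dagger A)/d$, we find
\begin{align}
\langle\Pi^jB_g\rangle_w&=\langle\Omega|(\Psi_j\otimes\id)(B_g)|\Omega\rangle\nonumber\\
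&=d^{-2}\sum_h\chi_g(h)\lambda_{j,h}.
\end{align}
For $j=P,W$, the map $\Phi_j$ has the same numbers $\lambda_{j,h}$ as $\Psi_j$, except for the imaginary part of $\lambda_{j,0}$. By Eq.~(\ref{qdef}), $\langle\Omega|(\Phi_j\otimes\id)(B_g)|\Omega\rangle=q_{j,g}$. Hence $\operatorname{Re}\langle\Pi^jB_g\rangle_w=q_{j,g}$.

The remaining projector $\openone-\Pi^P-\Pi^W$ has a weak value with real part $\nu_O$. Let $S$ be the sum of all these orthogonal projectors, each with the sign of the real part of its weak value. Then $\|S\|\le1$ and $\operatorname{Re}\langle S\rangle_w=N$. Lemma~\ref{l1}(b) completes the proof.
\end{proof}

\emph{The supercat.}---We first put the photon in $O$ and both attributes elsewhere.

\begin{theorem}\label{t1}
There is a device such that, for every input $\rho$ and every $A$,
\begin{gather}
\langle A^O\rangle_w=\Tr[A\,\cO(\rho)],\qquad
\langle A^P\rangle_w=\Tr[A\,\cP(\rho)],\nonumber\\
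\langle A^W\rangle_w=\Tr[A\,\cW(\rho)].\label{supercat}
\end{gather}
The largest acceptance probability of any such device is
\begin{equation}\label{p1}
p=\Big(5-\frac4d\Big)^{-2}.
\end{equation}
It is attained by a device that returns the photon in the state $\rho$.
\end{theorem}

\begin{proof}
Take $a=b=\nu_O=1$ and $\nu_P=\nu_W=0$. The three rows of Eq.~(\ref{table}) contribute $1$, $2(1-1/d)$ and $2(1-1/d)$ to $N$. So the device (\ref{device}) attains Eq.~(\ref{p1}). Conversely, Eq.~(\ref{supercat}) and Lemma~\ref{l1}(a) give $V^\dagger EV=p\openone$, $\Psi_P=\cP$ and $\Psi_W=\cW$. Lemma~\ref{l2} then gives the upper bound.
\end{proof}

Arm $P$ therefore shows the whole predictability of the input and no visibility. Arm $W$ shows the whole visibility and no predictability. Arm $O$ holds the photon and shows neither.

For a double slit, $p=1/9$ and the device has ten sub-beams. For the operations $(\openone,\sigma_z,\sigma_x,\sigma_y)$, the weights are $\frac14(1,1,1,1)$ in $O$, $\frac14(1,1,-1,-1)$ in $P$, and $\frac12(1,-1,0,0)$ in $W$. A multiport divides the light with intensities $|q_{j,g}|/3$. Each Pauli operation is applied before the probes and undone after them, and the sub-beams of negative weight receive a phase $\pi$. The inverse multiport then recombines the light. A probe acts identically on all sub-beams of its arm.

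Equation~(\ref{exact}) also describes strong probes. A projective measurement in arm $j$ in a basis $\{|e_x\rangle\}$ has the ``click'' projectors $(|e_x\rangle\langle e_x|)^j$ and the ``no click'' projector $\openone-\Pi^j$. In accepted runs of the supercat device, a measurement of the arm alone always gives $O$. A which-slit measurement in $W$ never clicks, and neither does a fringe measurement in $P$. A fringe measurement in $W$, or a which-slit measurement in $P$, has the Kraus operators $(|e_x\rangle\langle e_x|-\openone/d)/N$ for its clicks. Squaring them shows that the clicks are distributed as
\begin{equation}\label{contrast}
\eta\,\langle e_x|\rho|e_x\rangle+\frac{1-\eta}{d},\qquad \eta=\frac{d-2}{d-1}.
\end{equation}
For large $d$, almost perfect fringes thus appear in an arm where a presence test never finds the photon.

This contrast is the largest possible in such an arm. If $F\Pi^jV=0$, the operators $K_x=F(|e_x\rangle\langle e_x|)^jV$ sum to zero. Hence $\|K_x\psi\|^2\le(d-1)\sum_{y\ne x}\|K_y\psi\|^2$, and no outcome takes more than a fraction $1-1/d$ of the clicks. For the input $|e_x\rangle$ this gives $\eta\le(d-2)/(d-1)$.

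The supercat can also be stated for the fixed states of Ref.~\cite{CPC}. In the notation of that paper, with $|\bar P\rangle$ orthogonal to $|W\rangle$ and $|P\rangle$, pre-select the upper signs and post-select the lower signs in
\begin{equation}
\frac{|O\rangle|\bar P\rangle+|L\rangle(|W\rangle\pm|\bar P\rangle)+|R\rangle(|P\rangle\pm|\bar P\rangle)}{\sqrt5}.
\end{equation}
The overlap is $1/5$. The projectors $\Pi^O$, $\Pi^L_W$ and $\Pi^R_P$ have weak value $1$, while $\Pi^L$, $\Pi^R$ and the other wave and particle projectors have weak value $0$. The probability $1/25$ is optimal by Lemma~\ref{l1}(b) with a one-dimensional input, because $\Pi^O+(2\Pi^L_W-\Pi^L)+(2\Pi^R_P-\Pi^R)$ has norm $1$ and weak value $5$. For fixed states, the existence of such a pair is an instance of a general observation in Ref.~\cite{Waegell}; see also Ref.~\cite{Pan}.

\emph{Projective separation.}---Weak values can be removed from the statement altogether. Suppose that one projective measurement is made in each run. We say that a device \emph{separates projectively} if, for every input $\rho$, acceptance is possible in each of the following experiments and the accepted runs obey these conditions.

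(i) A which-slit measurement in $P$, or any fringe measurement in $W$, always clicks. Its outcomes have the Born probabilities $\langle e_x|\rho|e_x\rangle$.

(ii) Any fringe measurement in $P$, or a which-slit measurement in $W$, always clicks. Its outcomes are uniformly random, and the photon leaves the device in the state $\rho$.

Thus the photon shows no fringes in $P$. In $W$ it shows all of its fringes, while a which-slit detector there learns nothing and does not wash them out at the output.

\begin{theorem}\label{t2}
Projective separation is possible for every $d$. The largest acceptance probability of the unprobed device is
\begin{equation}\label{p2}
p=\Big(5-\frac4d+\frac2{d^2}\Big)^{-2},
\end{equation}
which is $4/49$ for a double slit.
\end{theorem}

\begin{proof}
Take $a=b=\nu_P=\nu_W=1$ and $\nu_O=-1$. The rows $O$, $P$ and $W$ of Eq.~(\ref{table}) contribute $1$, $1$ and $3-4/d+2/d^2$ to $N$. By Eq.~(\ref{exact}), the no-click Kraus operators vanish. The click Kraus operators are $|e_x\rangle\langle e_x|/N$ in case (i) and $\openone/(dN)$ in case (ii). So the device (\ref{device}) works and attains Eq.~(\ref{p2}).

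Conversely, take any device that separates projectively. Put $K=FV$, and define $K_x$ as above for the measurement considered. Since there is always a click, $\sum_xK_x=K$.

In case (i), the input $|e_y\rangle$ never gives $x\ne y$. Thus $K_x|e_y\rangle=0$, and it follows that $K_x=K|e_x\rangle\langle e_x|$. The input $\openone/d$ gives uniform outcomes, so $\langle e_x|K^\dagger K|e_x\rangle=\Tr(K^\dagger K)/d=:p$ for every $x$. The slit and fringe projectors together span all matrices. Hence $V^\dagger EV=K^\dagger K=p\openone$, and
\begin{equation}
\Psi_j(|e_x\rangle\langle e_x|)=K^\dagger K_x/p=|e_x\rangle\langle e_x| .
\end{equation}
So $\Psi_P$ is the identity on diagonal matrices, and $\Psi_W$ is the identity on the range of $\cO+\cW$.

In case (ii), every pure input $|\psi\rangle$ leaves unchanged. So $K_x|\psi\rangle$ is $|\psi\rangle$ times a vector of the discarded system. Each component of $K_x$ along a basis of that system then has every vector as an eigenvector, and is a scalar. Thus $K_x=\openone\otimes|\gamma_x\rangle$ and $K=\openone\otimes\sum_x|\gamma_x\rangle$, so that $K^\dagger K_x\propto\openone$. Therefore $\Psi_P(U_h)\propto\openone$ for off-diagonal $U_h$, and $\Psi_W(U_h)\propto\openone$ for diagonal $U_h$. Lemma~\ref{l2} now applies with $a=b=\nu_P=\nu_W=1$.
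\end{proof}

As in the three-box paradox~\cite{AV}, the photon is found in whichever of the two arms is examined. What is added here is that the two arms display complementary parts of an unknown state. In our device a measurement of type (i) leaves the acceptance probability unchanged, and one of type (ii) divides it by $d$. If both measurements of type (i) are made in the same run, Eq.~(\ref{exact}) gives a click in $P$, a click in $W$, or no click, each in one third of the accepted runs. No photon yields both records.

\emph{Many photons.}---Consider $n$ photons, labeled for instance by their time bins. Independent devices would accept all of them with probability $N^{-2n}$. A joint device can do exponentially better.

We treat an arbitrary assignment of attributes. Let
\begin{equation}
\Phi(\rho)=\sum_j|j\rangle\langle j|\otimes\Phi_j(\rho)
\end{equation}
be any linear map that preserves Hermiticity and trace and is not constant on states. Let
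\begin{equation}\label{diamond}
N=\max_\psi\big\|(\Phi\otimes\id)(|\psi\rangle\langle\psi|)\big\|_1
\end{equation}
be its diamond norm. For the maps (\ref{family}) this agrees with Eq.~(\ref{Ndef}): the triangle inequality gives one direction and $\psi=\Omega$ gives the other.

We use one published result, Theorem~3 of Regula, Takagi and Gu~\cite{RTG}. It implies that for every Hermiticity- and trace-preserving $\Phi$ with diamond norm $N$, there are quantum channels $\Lambda_\pm$ with
\begin{equation}\label{rtg}
\Phi=\frac{N+1}2\Lambda_+-\frac{N-1}2\Lambda_- .
\end{equation}
For the maps (\ref{family}), one simply collects the positive and the negative weights $q_{j,g}$.

Let $1\le k\le n$. An $n$-photon device \emph{realizes $\Phi$ to order $k$} if
\begin{equation}\label{orderk}
\langle X\rangle_w=\Tr[X\,\Phi^{\otimes n}(\rho)]
\end{equation}
for every input $\rho$, entangled or not, and every product $X=X_1\otimes\cdots\otimes X_n$ of arm-local operators with at most $k$ factors different from $\openone$. Order one separates the attributes of each photon, which is the level of the weak values given in Ref.~\cite{TR}. Order $k$ also separates all correlations among up to $k$ photons. Define
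\begin{equation}\label{Cdef}
C_{n,k}=\max_f f(N,\dots,N),
\end{equation}
where $f$ runs over the real multilinear polynomials in $n$ variables, of degree at most $k$, with $|f|\le1$ on $\{\pm1\}^n$.

\begin{theorem}\label{t3}
The largest acceptance probability of an $n$-photon device that realizes $\Phi$ to order $k$ is exactly $C_{n,k}^{-2}$. Moreover, $C_{n,1}=N$, $C_{n,n}=N^n$, and
\begin{equation}\label{cheb}
C_{n,k}\le T_k(N)=\lim_{n\to\infty}C_{n,k},
\end{equation}
where $T_k$ is the Chebyshev polynomial of the first kind.
\end{theorem}

\begin{proof}
Write $C=C_{n,k}$. We first construct the device. On the polynomials in question, with the supremum norm on $\{\pm1\}^n$, the functional $f\mapsto f(N,\dots,N)$ has norm $C$. By the Hahn-Banach theorem it extends with the same norm to all real functions on $\{\pm1\}^n$. So there are real weights $\mu(s)$ with
\begin{equation}\label{moments}
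\sum_s|\mu(s)|=C,\qquad \sum_s\mu(s)\prod_{i\in I}s_i=N^{|I|}
\end{equation}
for all sets $I$ with $|I|\le k$.

Let $V_s$ be a Stinespring isometry of $\Lambda_{s_1}\otimes\cdots\otimes\Lambda_{s_n}$. Put $V=\sum_s\sqrt{|\mu(s)|/C}\,V_s\otimes|s\rangle$, where $|s\rangle$ is a further ancilla. Define $V'$ in the same way with the extra factors $\sgn\mu(s)$, and let $F=V'^\dagger$. Then
\begin{equation}\label{sum}
FXV=\frac1C\sum_s\mu(s)\bigotimes_i\Lambda_{s_i}^\dagger(X_i).
\end{equation}
With $\Gamma_0=(\Lambda_++\Lambda_-)/2$ and $\Gamma_1=(\Lambda_+-\Lambda_-)/2$, we have $\Lambda_{s_i}=\Gamma_0+s_i\Gamma_1$, and Eq.~(\ref{rtg}) reads $\Phi=\Gamma_0+N\Gamma_1$. A factor with $X_i=\openone$ equals $\openone$ for either sign. The tensor product in Eq.~(\ref{sum}) is therefore multilinear in $s$ and of degree at most $k$. By Eq.~(\ref{moments}), the sum replaces each $s_i$ by $N$, giving
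\begin{equation}\label{exactn}
FXV=C^{-1}(\Phi^\dagger)^{\otimes n}(X).
\end{equation}
In particular $FV=\openone/C$. So the acceptance probability is $C^{-2}$ and Eq.~(\ref{orderk}) holds.

Now take any device that obeys Eq.~(\ref{orderk}). Since $\Phi$ is not constant, Lemma~\ref{l1}(a) gives $V^\dagger EV=p\openone$. Hence $V^\dagger EXV=p(\Phi^\dagger)^{\otimes n}(X)$ for all the products $X$ above, so Eq.~(\ref{orderk}) extends to inputs entangled with a reference.

Let $\psi$ attain the maximum in Eq.~(\ref{diamond}). Let $S$ be the sign of the Hermitian operator $(\Phi\otimes\id)(|\psi\rangle\langle\psi|)$, taken to be $+1$ on its kernel. Then $S^2=\openone$, and $S$ is block diagonal in the arms. It is thus a sum of arm-local operators tensored with operators on the reference.

Use the input $\psi^{\otimes n}$, and let $S_i$ be the copy of $S$ for photon $i$. For $|I|\le k$, the product $\prod_{i\in I}S_i$ has weak value $N^{|I|}$. So for any $f$ allowed in Eq.~(\ref{Cdef}), the operator $f(S_1,\dots,S_n)$ has weak value $f(N,\dots,N)$. Its norm is at most one, because the $S_i$ commute and have eigenvalues $\pm1$. Lemma~\ref{l1}(b) gives $p\le C^{-2}$.

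It remains to evaluate $C$. A multilinear polynomial bounded by one on $\{\pm1\}^n$ is bounded by one on $[-1,1]^n$. So $t\mapsto f(t,\dots,t)$ has degree at most $k$ and is bounded by one on $[-1,1]$. By Chebyshev's extremal theorem, such a polynomial is at most $T_k(t)$ for $t\ge1$~\cite{Rivlin}. Since $N\geq1$, this proves the inequality in Eq.~(\ref{cheb}). The choice $f=s_1$ then gives $C_{n,1}=N$.

For the limit, put $\bar s=\sum_is_i/n$ and let $f$ be $T_k(\bar s)$, reduced to multilinear form by $s_i^2=1$. Expand $\bar s^{\,r}$, $r\le k$, as an average over $n^r$ index sequences. A fraction $1-O(1/n)$ of them have no repeated index and contribute $N^r$ at the point $(N,\dots,N)$. The others contribute between $1$ and $N^r$. Hence $f(N,\dots,N)\to T_k(N)$.

Finally, $f(N,\dots,N)=\sum_sf(s)\prod_i(1+Ns_i)/2\le N^n$ for every allowed $f$. When $k=n$, equality holds for $f=s_1\cdots s_n$.
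\end{proof}

For the double-slit supercat, $N=3$. The attributes of every photon in an arbitrarily large group can be separated with total probability $1/9$, instead of $9^{-n}$. Including all pair correlations leaves a probability of at least $1/289$, and including all triple correlations leaves at least $1/9801$. Equation~(\ref{exactn}) is an operator identity, so it also covers strong measurements. In particular, the projective separation of Theorem~\ref{t2} can be made available for any $k$ of the $n$ photons, chosen after the pre-selection, with an unprobed acceptance probability bounded below independently of $n$.

\emph{Complementarity.}---The examples above show that Eq.~(\ref{old}) reflects a particular choice of states. The general constraint involves the acceptance probability. In the following theorem nothing is assumed about the location of the photon or the contents of other arms.

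\begin{theorem}\label{t4}
Let $a,b\in[0,1]$, not both zero. Suppose that for every input and every traceless $A$,
\begin{equation}
\langle A^P\rangle_w=a\Tr[A\,\cP(\rho)],\quad \langle A^W\rangle_w=b\Tr[A\,\cW(\rho)].
\end{equation}
Then the acceptance probability $p$ does not depend on the input, and
\begin{equation}\label{comp}
a+db\le1+\frac{d^2}{2(d-1)}\Big(\frac1{\sqrt p}-1\Big).
\end{equation}
Every such pair $(a,b)$ and every $p\in(0,1]$ that obey Eq.~(\ref{comp}) are realized by a two-arm device.
\end{theorem}

\begin{proof}
Lemmas~\ref{l1}(a) and \ref{l2} give $p^{-1/2}\ge N$ for some real $\nu_j$ with sum one. Since the $q_{j,g}$ sum to one, $N=1+2M$, where $M$ is the total magnitude of the negative weights. Write $t_+=\max(t,0)$. From Eq.~(\ref{table}),
\begin{align}
M&\ge(-\nu_O)_++\frac{d-1}{d}(a-\nu_P)_++\frac{d-1}{d^2}(db-\nu_W)_+\nonumber\\
&\ge\frac{d-1}{d^2}\,(a+db-1)_+ .
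\end{align}
The last step holds because $(d-1)/d^2$ is the smallest of the three coefficients and the three arguments sum to $a+db-1$. This proves Eq.~(\ref{comp}).

Both inequalities are equalities for $\nu_O=0$, $\nu_P=a$ and $\nu_W=1-a$. The device (\ref{device}) then uses only the arms $P$ and $W$ and attains the largest allowed $p$. Smaller values follow by attenuating $F$.
\end{proof}

Without post-selection, the exact limit is $a+db\le1$. Full separation of the two attributes, $a=b=1$, is possible with probability at most $(3-2/d)^{-2}$, which is $1/4$ for a double slit. This optimum is reached with $\nu_P=1$ and $\nu_W=0$. The photon then stays with its particle attribute, and the other arm behaves like an empty wave~\cite{Hardy}.

\section{Conclusion and Discussion}

One fixed interferometer can separate a photon, its particle attribute and its wave attribute into three arms, whatever the state of the photon. Its success probability is $1/9$ for two slits and exceeds $1/25$ for every number of slits, and it is optimal. This settles the supercat problem of Ref.~\cite{CPC}, both for the fixed states used there and for unknown states. A second interferometer confirms, with projective measurements, the expectation of that paper that light with only the particle attribute shows no fringes. For many photons, the cost of separation is governed by the order of the correlations to be separated, and stays bounded as the number of photons grows.

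These results concern the statistics of accepted runs, for probes that do not resolve the ancilla. They follow from ordinary interference~\cite{Correa} and need no assumption about what an unobserved photon does. Theorems~\ref{t1} and \ref{t2} necessarily describe different devices, since a photon that is always found in $P$ cannot also have $\langle\Pi^P\rangle_w=0$.

The double-slit devices need only multiports and two-mode linear optics. The many-photon devices need coherent control of all the photons together. We have not analyzed their sensitivity to loss, nor the optimal probabilities when the separation is only approximate. These are the natural next steps toward an experiment.

\textbf{Data availability}. The work is entirely analytical and involves no data.

\end{document}
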